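# Speed Is as Powerful as Centralization in Matching with Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repeated matching markets in which the value of a match is learned by trying it. Values may be weighted, feedback may be noisy, and an agent's matches may be arbitrarily correlated through her hidden type, provided that each match depends on one hidden type. For independent zero-one compatibilities, Jeloudar, Lo, Pollner and Saberi showed that stable matching earns 0.316 of the online optimum. They asked how well a platform can do by nudging agents, and what happens under correlation.

We show that a constant factor in time recovers essentially the whole optimum. For every $\varepsilon>0$ there is a constant $C$ and a process, built from posted prices and last-in-first-out queues, that earns in every round from $Ct$ onward a $1-\varepsilon$ fraction of the most any online policy can earn in round $t$. This holds on general graphs and for all $t$ at once. The process runs in polynomial time given each agent's best response to prices. In student–mentor markets, $(1+\varepsilon)t$ rounds already give a constant fraction. We also prove two limits: every constant fraction is hard to attain without extra time, and with hidden types on both sides it is hard even with any constant factor of extra time.

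## 1 Introduction

A finite set of agents is matched repeatedly over a sequence of rounds. The value of each possible match is unknown at first, and each meeting gives a signal about it. A meeting can also be informative about other matches. A student who works with one mentor learns something about her own interests, and so about every other mentor. Since an agent meets one partner per round, agents compete for chances to learn as well as for final partners.

Jeloudar, Lo, Pollner and Saberi [12] studied the case in which pairs are compatible independently and one meeting reveals the answer. They proved that myopic stable matching earns, in each round, at least 0.316 of what the optimal online policy earns. They asked whether a platform can steer a decentralized market toward the centralized optimum, and they proposed correlated outcomes as a further challenge.

We address both questions. In our model the edges are partitioned into stars, called *clusters*. Different clusters are independent, while values and signals within a cluster are arbitrary. Independent edges on a general graph are one special case. Another is the *student–mentor market*, a bipartite market in which all edges of a student form one cluster. Let $\mathrm{OPT}_t$ be the largest expected reward that any centralized online policy can earn in round $t$.

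We consider a process called *Priced Matching* (PM). From time to time the platform posts two prices per agent. Each agent follows the learning plan that is best for her at those prices, and conflicts between plans are settled by queues.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C=C(\varepsilon)$ such that, in every market and for all $t\ge1$ and $\tau\ge Ct$, the expected reward of PM in round $\tau$ is at least $(1-\varepsilon)\mathrm{OPT}_t$. PM runs in expected polynomial time given oracles for single clusters. One can take $C=O(\varepsilon^{-4}\log^2(1/\varepsilon))$ on bipartite graphs and $C=2^{O(1/\varepsilon)}$ on general graphs.*

The constant does not depend on the size of the market, the horizon, the values, the priors or the noise. The oracles are polynomial-time dynamic programs in many cases, including the model of [12]. It follows that a priced market running a constant factor faster is within $1-\varepsilon$ of the centralized optimum for every weighting of the rounds.

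Extra time does not have this effect on stable matching or on the Greedy-Commit algorithm of [7]. In the upper-bound example of [12], both earn $1$ in every round forever, while a centralized policy eventually earns nearly $2$.

In student–mentor markets, much less extra time gives a constant factor.

**Theorem 2.** *In a student–mentor market, given $t$ and $\varepsilon\in(0,1]$, a single posting of prices yields expected reward at least $\frac{\varepsilon^2}{40}\mathrm{OPT}_t$ in round $\lfloor(1+\varepsilon)t\rfloor$.*

Finally, neither the extra time nor the restriction to one hidden type per edge can be dropped.

**Theorem 3.** *Fix $c>0$ and a positive integer $C$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time policy guarantees either of the following:*

1. *$c\cdot\mathrm{OPT}_t$ in round $t$ in student–mentor markets, where $t$ is a suitable constant depending on $c$;*
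2. *$c\cdot\mathrm{OPT}_2$ in round $C$ in bipartite markets where agents have independent hidden types and an edge may depend on the types of both endpoints.*

*Both statements hold with values in $\{0,1\}$ and with a bounded number of neighbors and types per agent.*

### 1.1 Technical Ingredients

Prices split the market into independent single-cluster problems, but they enforce the matching constraints only in expectation. Two lemmas turn the resulting plans into actual matchings.

**Stack Lemma.** A plan is an adaptive sequence of meetings. It cannot be reordered, it may return to one partner many times, and it may be worthless unless it is completed. We keep the requests for each agent in a stack, and add dummy requests so that the stacks are exactly stationary from the start. Each meeting then costs a constant expected wait, even conditional on everything the requesting agent will learn. The conditioning matters because a plan's value may come from a very rare outcome.

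**Overflow Lemma.** Each plan ends by nominating a partner. We post prices $K$ times, each time for the current posteriors, and would like to split all nominations into about $K$ matchings. Concentration alone does not suffice, since most of the value may lie on the rare event that an agent is nominated too often. We instead use a separate stopping time for each value level. Before that time, valuable nominations from different clusters rarely coincide. After it, concentration applies.

### 1.2 Relationship with Prior Work

**Repeated stochastic matching.** Chen et al. [7], Bansal et al. [3] and Jeloudar et al. [12] prove constant-factor guarantees for independent Bernoulli edges. Their bounds use no extra rounds, so Theorem 1 does not contain them. To our knowledge, Theorem 1 is the first efficient $1-\varepsilon$ guarantee against the online optimum with a constant slowdown in this setting, and the first to allow correlated types in arbitrary finite markets.

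**Matching with few queries.** Another line of work approaches the offline optimum with a number of queries per vertex that grows with $1/p$, where $p$ is the least edge probability [2, 5, 6, 25]. A recent paper obtains the optimal dependence on $p$ for weighted graphs [26]. Our bound instead scales with the time the best policy needs on the given instance. Re-solving a linear program between batches of queries appears in [25]. Kesselheim et al. [16] use martingales generated by posterior optima for online allocation.

**Learning hidden types.** The closest model is that of Johari, Kamble and Kanoria [13], who use shadow prices to decentralize the learning of worker types. They consider a continuum of workers in steady state, with lifetimes tending to infinity. Queueing versions study long-run payoff or stability [11, 22]. We work with unit capacities and every finite horizon. Our linear program is the standard relaxation of weakly coupled bandits [10, 24].

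**Scheduling and queueing.** Comparing a faster algorithm with a slower optimum is due to Kalyanasundaram and Pruhs [14], whose title we adapt. The Stack Lemma resembles the congestion-plus-dilation theorem of Leighton, Maggs and Rao [17]. They complete all routes, which must be known in advance and free of repetitions. We complete each hidden route with high probability. The stationary law we use is the classical product form for last-in-first-out networks [4, 15], and emulating a product-form network with a discrete scheduler is an idea of Shah, Walton and Zhong [21]. We prove the version we need from scratch.

## 2 Priced Matching in General Graphs

Let $G=(V,E)$ be a graph on $n$ agents. The edges are partitioned into clusters. All edges of a cluster share a designated endpoint, its *owner*, and the other endpoint of an edge is its *host*. An agent may own several clusters and also be a host.

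Each cluster $c$ has a hidden state $\theta_c$ drawn from a known prior on a finite set, independently across clusters. An edge $e\in c$ has value $v_e(\theta_c)\ge0$. In each round a policy selects a matching and earns its total value. Each selected edge $e\in c$ emits a signal from a finite alphabet. Given the states, signals are independent, with laws depending only on $(e,\theta_c)$. Random payoffs are covered by taking $v_e$ to be their mean and including them in the signal.

A *$t$-plan* for $c$ is a decision tree that makes at most $t-1$ meetings on edges of $c$ and then *nominates* at most one edge of $c$. Suppose each agent $u$ has a meeting fee $\alpha_u\ge0$ and a nomination price $\beta_u\ge 0$. The *surplus* of a plan is the expected value of its nomination minus its expected payments. A meeting on $uu'$ costs $\alpha_u+\alpha_{u'}$, and nominating $uu'$ costs $\beta_u+\beta_{u'}$.

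We assume oracles that, for one cluster and its signals so far, sample the posterior, compute posterior means, and answer *demand queries*. A demand query returns a surplus-maximizing plan, with its expected value and its expected use of each agent. All numbers are rational and of polynomial length. "Polynomial time" means polynomial in $n$, this length and the current round, for fixed $\varepsilon$. With a single student, computing $\mathrm{OPT}_t$ is itself a demand query.

For explicitly given priors, backward induction implements the oracles whenever polynomially many posteriors are reachable. This covers:

- single-edge clusters with a fixed signal alphabet, including the model of [12] with arbitrary weights;
- students facing a fixed number of mentor categories with binary feedback, as in [13];
- clusters with $O(\log n)$ states and deterministic signals.

From now on $1/\varepsilon$ is an integer, at least $10$. The process is assembled from phases. In a phase, nominations are restricted to a bipartite edge set $B\subseteq E$, while meetings may use any edge.

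> **Phase$(t,B)$**
>
> - Solve the linear program of Section 2.1 for the current posteriors and post its dual prices.
> - Each cluster independently draws a surplus-maximizing plan from its lottery in the solution.
> - Each owner works through her plans one after another, with meetings arranged by the scheduler of Section 2.2, until a deadline.
> - *Record* the nominations of the owners who finish.

A procedure $\mathrm{Learn}(t)$, specified in Section 2.4, consists of a constant number of phases.

> **Priced Matching (PM)**
>
> - Choose a uniformly random residue modulo $1/\varepsilon$. Rounds with this residue are *learning rounds*.
> - In the learning rounds, run $\mathrm{Learn}(1),\mathrm{Learn}(2),\mathrm{Learn}(4),\dots$ in succession.
> - In every other round, select a maximum-weight matching for the posterior means given the learning rounds so far.

### 2.1 Coupling Plans with OPT

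A *history* $H$ consists of the signals observed and the coins used so far. Its likelihood factors over clusters, so **the states are independent given $H$**. The posterior market is therefore another instance of the model.

Let $\mathrm{OPT}^B_t$ be the optimum when the matching in round $t$ must lie in $B$, and let $\mathrm{OPT}^B_t(H)$ be the same quantity for the posterior market. A policy may ignore $H$ and start afresh. Hence, if $B$ is fixed before $H$ is generated,
$$\mathbb E[\mathrm{OPT}^B_t(H)]\ge \mathrm{OPT}^B_t. \tag{1}$$

For a plan $P$, let $\mathrm{val}(P)$ be the expected value of its nomination. Let $m_u(P)$ be its expected number of meetings involving $u$, and $s_u(P)$ the probability that its nomination contains $u$. Over $t$-plans that nominate only edges of $B$, define
$$
\begin{aligned}
\mathrm{LP}^B_t=\max\ &\sum_{c,P}z_{c,P}\,\mathrm{val}(P)\\
\text{such that }&\sum_{c,P}z_{c,P}\,m_u(P)\le t,\qquad \sum_{c,P}z_{c,P}\,s_u(P)\le 1&&\text{for all }u,\\
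&\sum_P z_{c,P}=1,\qquad z_{c,P}\ge0&&\text{for all }c.
\end{aligned}
$$

Separation for the dual is one demand query per cluster. To forbid an edge's nomination, we raise its host's nomination price in that query. The ellipsoid method thus finds an optimal solution of polynomial support in polynomial time [9]. By complementary slackness, every plan in the support maximizes surplus at the dual prices among the permitted plans.

**Lemma 1.** $\mathrm{LP}^B_t\ge\mathrm{OPT}^B_t$.

*Proof.* Fix an optimal policy and a cluster $c$. Draw the policy's coins, and draw imaginary states and signals for all other clusters. Given these, the policy's actions on $c$ depend only on the signals of $c$. Since $c$ is a star, the policy uses at most one of its edges per round. Treating the edge of round $t$ as the nomination gives a random $t$-plan.

The state, meetings and nomination of this plan have the same joint law as under the policy. These lotteries therefore have total value $\mathrm{OPT}^B_t$. They satisfy the constraints because the policy selects matchings. ∎

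### 2.2 The Stack Lemma

We state the scheduling problem separately. There are at most $n$ visitors and at most $n$ hosts. Visitor $i$ has a *route* $R_i$, a finite sequence of hosts in which repetitions are allowed. The routes are independent, with known finitely supported laws $p_i$. The next entry of a route, or its end, is disclosed only when all earlier visits have been made. In one step each visitor can make one visit and each host can receive one. We assume that each host appears at most $t$ times in expectation over all routes.

Fix $\rho,\eta\in(0,1)$ and set $\lambda=\rho/t$. The scheduler has $N=\lceil 2n^2/((1-\rho)^2\eta)\rceil$ *tickets*. A ticket is either idle or in a state $(i,R,s)$ with $1\le s\le|R|$, in which case it lies in the stack of host $R(s)$. A *configuration* specifies the state of every ticket and the order of every stack. Put
$$\mu(\text{idle})=1,\qquad \mu(i,R,s)=\frac{\lambda p_i(R)}N .$$
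Let $\pi$ be the law on configurations proportional to the product of $\mu$ over all tickets. For each host $j$,
$$\rho_j:=N\sum_{x\text{ at }j}\mu(x)\le\lambda t=\rho. \tag{2}$$
Appendix A shows how to sample $\pi$ in expected polynomial time.

> **Stack Scheduler**
>
> Draw a configuration from $\pi$. Each step has two parts.
>
> - **Sweep.** Tickets $1,\dots,N$ take turns. At each turn, independently, each visitor is *called* with probability $\lambda/N$, these events being mutually exclusive.
>   - If the ticket is idle and $i$ is called, it begins a *run* of $i$. It takes a route $R\sim p_i$ and goes on top of the stack of $R(1)$. An empty run ends at once.
>   - If it is on top of a stack, it moves to the top of the next stack on its route, or becomes idle at the end of the route.
>   - If it is covered, the turn is *blocked* and nothing happens.
> - **Visits.** Each host whose top ticket is on a real run receives that visitor, unless this visit has already been made.
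>
> The first run of $i$ to begin is *real* and uses the true route $R_i$. All other runs, including those in the initial configuration, use simulated routes.

**Lemma 2 (Stack Lemma).** *A ticket on a real run never moves on before its current visit has been made. Moreover, let $\Delta$ and $S$ be positive integers. Conditional on $R_i=R$, with probability at least*
$$1-e^{-\lambda\Delta}-\lambda\Delta\left(\frac{\rho\,|R|}{(1-\rho)S}+\eta\right)$$
*visitor $i$ is called in the first $\Delta$ sweeps and makes all her visits by step $\Delta+|R|+S-2$.*

*Proof.* **Visits are made in time.** Place the turn of ticket $k$ in sweep $a$ at time $a-1+k/(N+1)$, and the visits of step $a$ at time $a$. A *stay* is the open interval from a ticket's placement on a stack to its next move. Every stay has a positive integer length $d$ and contains exactly $d$ integer times.

The stays directly on top of a given stay are disjoint and lie strictly inside it. Their lengths are also integers, so they sum to at most $d-1$. Hence the ticket is on top at some integer time, and its visit is made. In particular, the scheduler never needs an undisclosed entry.

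**Stationarity.** The route $R_i$ is independent of everything that happens before its run begins. The configurations therefore have the same law as if all routes were simulated.

A ticket that is never blocked follows a Markov chain with invariant measure $\mu$. Indeed, the flow along each route $R$ of $i$ is $\lambda p_i(R)/N$ at every position, and it returns to the idle state.

Now consider a turn of ticket $k$. Configurations in which $k$ is covered do not change. The remaining configurations correspond bijectively to pairs consisting of a configuration of the other tickets and a state of $k$. The turn applies the chain to the second coordinate, whose weight is $\mu$. Thus the configuration has law $\pi$ before every turn.

**Blocked turns.** Suppose $k$ is in state $x$ with exactly $h$ tickets above it. Making these $h+1$ tickets idle gives a configuration $\omega$. By (2), all configurations that lead to a given $\omega$ have total probability at most $\pi(\omega)\mu(x)\rho^h$. Summing over $\omega$ and $h$,
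$$\pi(k\text{ is in state }x)\le\frac{\mu(x)}{1-\rho},\qquad \pi(k\text{ is in state }x\text{ and covered})\le\frac{\rho\,\mu(x)}{1-\rho}. \tag{3}$$

Fix $i$ and $R$. Let $b(a,a')$ be the expected number of blocked turns in sweep $a'$ among runs of $i$ with route $R$ that began in sweep $a$. By stationarity it depends only on $a'-a$. For every $D$, (3) gives
$$\sum_{a'=1}^{D}b(1,a')=\sum_{a=1}^{D}b(a,D)\le\lambda p_i(R)\,|R|\,\frac{\rho}{1-\rho}.$$
Let $D\to\infty$ and apply Markov's inequality. The probability that some such run begins in the first $\Delta$ sweeps and is blocked at least $S$ times is at most
$$p_i(R)\cdot\frac{\lambda\Delta\,\rho|R|}{(1-\rho)S}.$$
Dividing by $p_i(R)$ bounds the probability that this happens to the real run, conditional on $R_i=R$.

**Starting.** By (2) and (3), a given ticket is non-idle with probability at most $n\rho/((1-\rho)N)\le\eta$. The real run begins in the first $\Delta$ sweeps unless $i$ is never called or some call of $i$ finds a non-idle ticket. So it fails to begin with probability at most $e^{-\lambda\Delta}+\lambda\Delta\eta$. Failing to begin is independent of $R_i$.

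A run that begins by sweep $\Delta$ and is blocked at most $S-1$ times ends by sweep $\Delta+|R|+S-1$. Its last visit is made in an earlier step. ∎

We can now finish specifying a phase. The visitors are the owners, and a route lists the hosts that an owner's plans ask for. Given the history before the phase, the routes are independent, and the LP bounds each host's expected load by $t$. With $g=\lceil\ln(1/\varepsilon)\rceil$, take
$$\rho=\tfrac12,\qquad\eta=\varepsilon/g,\qquad\Delta=2tg,\qquad S=2t(g+1)/\varepsilon,$$
and run the scheduler for $\Delta+2S$ steps.

In one step an agent has at most one meeting as owner and one as host. These meetings form paths and cycles, so they fit into three rounds. A phase therefore takes $O(t\varepsilon^{-1}\log(1/\varepsilon))$ rounds.

For the analysis, draw in advance all signals that each plan would see if it were completed. Call the resulting nomination *intended*.

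**Lemma 3.** *Condition on the history before a phase, and on the state, plan and pre-drawn signals of one cluster. The cluster's owner finishes with probability at least $1-3\varepsilon$.*

*Proof.* This cluster contributes fewer than $t$ visits to the owner's route $R$. Her other clusters are independent of it and contribute at most $t$ in expectation, by the LP. So $|R|$ has conditional mean at most $2t$.

The scheduler sees her clusters only through $R$, so the Stack Lemma applies under this conditioning, with $\lambda\Delta=g$. The failure probability is at most
$$\Pr[|R|>S]+e^{-g}+g\left(\frac{2t}S+\eta\right)\le\frac{2t(g+1)}S+2\varepsilon=3\varepsilon.\qquad∎$$

### 2.3 The Overflow Lemma

Let $K=O(\varepsilon^{-2}\log(1/\varepsilon))$ be a multiple of $1/\varepsilon$ satisfying
$$2Ke^{-\varepsilon^2K/4}\le\varepsilon^3. \tag{4}$$
Run $K$ phases with the same $t$ and $B$, and let $H_\ell$ be the history after phase $\ell$. The *weight* of a recorded nomination is the posterior mean of its edge's value given $H_K$.

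The *overflow* at an agent $u$ consists of all recorded nominations containing $u$ except the $(1+\varepsilon)K$ heaviest. Let $A_u$ be the expected total value of the intended nominations containing $u$.

**Lemma 4 (Overflow Lemma).** *The expected weight of the overflow at $u$ is at most $2\varepsilon A_u$.*

*Proof.* We consider only nominations containing $u$. Let $Y_{c,\ell}$ and $X_{c,\ell}$ be the true values of the intended and the recorded nomination of cluster $c$ in phase $\ell$, or zero if there is none. Thus $X_{c,\ell}\le Y_{c,\ell}$. Define
$$W_{c,\ell}=\mathbb E[X_{c,\ell}\mid H_K],\qquad Z_{c,\ell}=Y_{c,\ell}+\sum_{r<\ell}X_{c,r},\qquad Q_\ell=\sum_c\mathbb E[Z_{c,\ell}\mid H_{\ell-1}].$$
Here $W_{c,\ell}$ is the weight, and $\mathbb E[Q_\ell]\le A_u$.

Fix a level $x>0$. Call a recorded nomination *heavy* if its weight is at least $x$, and let $h(x)$ be the number of heavy nominations. The overflow has weight
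$$\int_0^\infty\big(h(x)-(1+\varepsilon)K\big)^+dx.$$

Let $\sigma=\sigma(x)$ be the first $\ell$ with $Q_\ell>\varepsilon x$, or $K+1$ if there is none. A heavy nomination in a phase $\ell<\sigma$ is *crowded* if another cluster has a heavy nomination in phase $\ell$ or earlier. Let $\mathrm{cr}(x)$ count the crowded nominations.

The uncrowded heavy nominations before phase $\sigma$ all belong to one cluster, so there are at most $\sigma-1$ of them. Writing $J_\ell$ for the number of recorded nominations in phase $\ell$, we obtain
$$\big(h(x)-(1+\varepsilon)K\big)^+\le \mathrm{cr}(x)+\Big(\sum_{\ell=\sigma}^K(J_\ell-1)-\varepsilon K\Big)^+. \tag{5}$$
We show that each term has expected integral at most $\varepsilon A_u$.

**The first term.** Fix $c$ and $\ell$. Put $W=W_{c,\ell}$ and $W'=\sum_{c'\ne c}\sum_{r\le\ell}W_{c',r}$. This nomination is crowded at level $x$ only if $Q_\ell/\varepsilon\le x\le\min(W,W')$. When $Q_\ell>0$, the set of such $x$ has measure at most
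$$W\cdot\mathbf 1[W'\ge Q_\ell/\varepsilon]\le\frac{\varepsilon WW'}{Q_\ell}.$$
When $Q_\ell=0$, we have $W=0$ almost surely.

Using independence of the clusters, first given $H_K$ and then given $H_{\ell-1}$,
$$
\begin{aligned}
\mathbb E[WW'\mid H_{\ell-1}]&=\mathbb E\Big[X_{c,\ell}\sum_{c'\ne c}\sum_{r\le\ell}X_{c',r}\,\Big|\,H_{\ell-1}\Big]\\
&\le\mathbb E\Big[Y_{c,\ell}\sum_{c'\ne c}Z_{c',\ell}\,\Big|\,H_{\ell-1}\Big]\le\mathbb E[Y_{c,\ell}\mid H_{\ell-1}]\;Q_\ell .
\end{aligned}
$$
The nomination thus contributes at most $\varepsilon\,\mathbb E[Y_{c,\ell}]$. Summing over $c$ and $\ell$ gives $\varepsilon A_u$.

**The second term.** Given $H_{\ell-1}$, the number of intended nominations in phase $\ell$ is a sum of independent indicators with mean at most $1$. With $\gamma=\varepsilon/2$, it follows that
$$\mathbb E[e^{\gamma(J_\ell-1)}\mid H_{\ell-1}]\le e^{e^\gamma-1-\gamma}\le e^{\gamma^2}.$$
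Since $y^+\le e^{\gamma y}/\gamma$, for every $s\le K$ we have
$$\mathbb E\Big[\Big(\sum_{\ell=s}^K(J_\ell-1)-\varepsilon K\Big)^+\Big|\,H_{s-1}\Big]\le\frac2\varepsilon e^{-\varepsilon^2K/4}.$$
The event $\{\sigma=s\}$ is determined by $H_{s-1}$, and the term vanishes when $\sigma=K+1$. Also,
$$\int_0^\infty\Pr[\sigma(x)\le K]\,dx=\frac{\mathbb E[\max_\ell Q_\ell]}\varepsilon\le\frac{KA_u}\varepsilon .$$
By (4), the product of the last two bounds is at most $\varepsilon A_u$. ∎

### 2.4 Proof of Theorem 1

We first fix the target round $t$.

**Proposition 1.** *If $B$ is bipartite, then after $K$ phases a maximum-weight matching in $B$ for the posterior means has expected value at least $(1-8\varepsilon)\mathrm{OPT}^B_t$.*

*Proof.* Let $\Lambda$ be the expected total value of all intended nominations. Lemma 1 and (1) give $\Lambda\ge K\cdot\mathrm{OPT}^B_t$. By Lemma 3, the recorded nominations have expected weight at least $(1-3\varepsilon)\Lambda$. Since $\sum_uA_u=2\Lambda$, deleting every overflow costs at most $4\varepsilon\Lambda$ in expectation.

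What remains is a bipartite multigraph of maximum degree at most $(1+\varepsilon)K$. By König's edge-coloring theorem it splits into $(1+\varepsilon)K$ matchings. The heaviest has expected weight at least $\frac{1-7\varepsilon}{1+\varepsilon}\mathrm{OPT}^B_t\ge(1-8\varepsilon)\mathrm{OPT}^B_t$. ∎

When $G$ is bipartite, $\mathrm{Learn}(t)$ consists of these $K$ phases with $B=E$. For general graphs we combine short augmentations [19] with random bipartitions [18].

Set $k=1/\varepsilon$ and $q=2^{-k}$. Given a matching $M$, color the agents with two colors, uniformly among colorings in which the ends of each edge of $M$ differ. Let $B$ be the set of edges whose ends differ.

**Lemma 5.** *Let $M$ be determined by a history $H$, with posterior mean value $w(M)$. Averaging over the coloring,*
$$\mathbb E\big[\mathrm{OPT}^B_t(H)\mid H\big]\ge(1-q)\,w(M)+q(1-2\varepsilon)\,\mathrm{OPT}_t(H).$$

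*Proof.* Run an optimal unrestricted policy for $t-1$ rounds, ignoring the coloring. Let $M^*$ be the matching it would select next.

Consider a component of $M\triangle M^*$ with $r>k$ edges of $M^*$. Number these edges $0,\dots,r-1$ cyclically along the component, starting from a uniformly random one. Delete those whose number is a multiple of $k$. Each is deleted with probability $\lceil r/k\rceil/r\le2\varepsilon$. Let $M'$ be what remains of $M^*$.

Every component of $M\triangle M'$ is an alternating path or even cycle with at most $k$ edges of $M'$. Reveal the colors along it. Each edge of $M'$ lies in $B$ with conditional probability $1/2$, except that an edge closing a cycle lies in $B$ whenever all the others do. So the component lies in $B$ with a known probability $q'\ge q$. If it does, swap it into $M$ with probability $q/q'$.

The result is a matching in $B$. Given the states and $M'$, each component is swapped with probability exactly $q$. The result's expected value is therefore $1-q$ times that of $M$ plus $q$ times that of $M'$. ∎

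On a general graph, $\mathrm{Learn}(t)$ starts with $M=\emptyset$ and repeats the following $\lceil\ln(1/\varepsilon)/q\rceil$ times. It draws $B$, applies Proposition 1 with accuracy $\varepsilon q/8$ in place of $\varepsilon$, and replaces $M$ by the resulting matching.

Let $y_r$ be the expected value of $M$ after $r$ repetitions. By Lemma 5 and (1),
$$y_{r+1}\ge(1-\varepsilon q)\big[(1-q)y_r+q(1-2\varepsilon)\mathrm{OPT}_t\big]\ge\big(1-(1+\varepsilon)q\big)y_r+q(1-3\varepsilon)\mathrm{OPT}_t.$$
Hence $y_r\ge(1-e^{-qr})\frac{1-3\varepsilon}{1+\varepsilon}\mathrm{OPT}_t$, which is at least $(1-5\varepsilon)\mathrm{OPT}_t$ at the end.

In both cases, $\mathrm{Learn}(t)$ finds a matching of expected value at least $(1-8\varepsilon)\mathrm{OPT}_t$ within $\Gamma t$ rounds. The integer $\Gamma$ is $O(\varepsilon^{-3}\log^2(1/\varepsilon))$ on bipartite graphs and $2^{O(1/\varepsilon)}$ in general. By (1), the guarantee also holds when other learning has come first.

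*Proof of Theorem 1.* Fix $t$ and choose $j$ with $t\le2^j<2t$. PM completes $\mathrm{Learn}(2^j)$ within $4\Gamma t$ learning rounds, and hence before any round $\tau>4\Gamma t/\varepsilon$. Since a policy may idle, $\mathrm{OPT}_{2^j}\ge\mathrm{OPT}_t$.

The maximum weight of a matching is convex in the posterior means, which form a martingale. Further learning therefore cannot lower its expectation. This holds for each value of the random residue, and round $\tau$ is a learning round with probability only $\varepsilon$. The expected reward in round $\tau$ is thus at least $(1-\varepsilon)(1-8\varepsilon)\mathrm{OPT}_t$. Rescaling $\varepsilon$ gives the guarantee. Each LP, scheduler step and maximum-weight matching takes expected polynomial time. ∎

### 2.5 Discussion: What is left for the platform to do?

Theorem 1 can be read as a statement about speed. Suppose the benchmark matches once per period, while PM matches $\lceil C/\varepsilon\rceil$ times per period and is credited with its *average* reward. In period $t$, all but an $\varepsilon$ fraction of PM's rounds have index at least $Ct$. So PM earns at least $(1-2\varepsilon)\mathrm{OPT}_t$ in every period. It is therefore within $1-2\varepsilon$ of optimal for every nonnegative weighting of the periods, without knowing the weights.

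The platform observes signals, sets prices, breaks ties among best responses, keeps the stacks and clears a static matching problem. It changes prices only $O_\varepsilon(\log\tau)$ times in $\tau$ rounds, and it never plans over the joint beliefs of several clusters. On bipartite graphs, the matchings it selects outside the learning rounds are stable with transfers [23].

Owners are treated as price takers who optimize within a phase. We do not claim that their behavior is an equilibrium of the full dynamic game.

## 3 Matching Students and Mentors

In a student–mentor market no agent is both an owner and a host, so a scheduler step takes one round. This lets us bring the slowdown arbitrarily close to $1$. Theorem 3, proved in Appendices B and C, shows that it cannot equal $1$ and that the mentors cannot also have hidden types.

### 3.1 A Constant Factor with $(1+\varepsilon)t$ Rounds

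*Proof of Theorem 2.* Here $\varepsilon\in(0,1]$ is arbitrary. Draw plans from an optimal solution of $\mathrm{LP}^E_t$, and run the scheduler with
$$\rho=\varepsilon/10,\qquad\eta=1/10,\qquad\Delta=S=1+\lfloor\varepsilon t/2\rfloor.$$
Routes have length at most $t-1$, so the deadline in the Stack Lemma is at most $\lfloor(1+\varepsilon)t\rfloor-1$. Put $x=\lambda\Delta$. Since $\varepsilon t/2\le\Delta\le t$, we have $\varepsilon^2/20\le x\le1/10$.

Call a student *ready* if she is called in the first $\Delta$ sweeps and finishes before round $\lfloor(1+\varepsilon)t\rfloor$. In that round, match each ready student to her nominee, unless another ready student has the same nominee.

Condition on one student's state, plan and pre-drawn signals. We have $\rho|R|/((1-\rho)S)\le1/4$, so she is ready with probability at least
$$1-e^{-x}-x\left(\tfrac14+\tfrac1{10}\right)\ge0.6x.$$
The expected number of other students who intend to nominate her mentor is at most $1$. Calls are independent of these intentions, and two given students are both called in the first $\Delta$ sweeps with probability at most $x^2$. Her nomination is therefore selected with probability at least $0.6x-x^2\ge\varepsilon^2/40$. Lemma 1 completes the proof. ∎

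### 3.2 Many-to-One Matchings

Theorems 1 and 2 hold with the same constants when mentors have arbitrary capacities and students have capacity one. Replace a mentor of capacity $\kappa\le n$ by $\kappa$ copies, and put all copies of an edge in its student's cluster. Clusters remain stars, and $\mathrm{OPT}_t$ is unchanged. A demand query reduces to one in the original market by using the cheapest copy for each meeting and nomination.

## 4 Conclusion and Future Directions

When each match depends on one hidden type, jointly planning everyone's experiments is worth only a constant factor in time, up to an arbitrarily small loss in value. Prices and queues supply the rest. When matches depend on two hidden types, no efficient policy has such a guarantee unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

Several questions remain. Is a slowdown polynomial in $1/\varepsilon$ enough on general graphs? For a known horizon, can one posting of prices give $1-\varepsilon$? Our scheduler uses the fact that a visit needs one host, so teams of three or more seem to need another idea. It would also be valuable to obtain the same guarantee in equilibrium when signals are private.

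## A Sampling the Initial Configuration

Independently for each host $j$, choose a stack height $h$ with probability $(1-\rho_j)\rho_j^h$. Give each entry an independent state at $j$, with probability proportional to $\mu$, and a uniform ticket number. Start over if two numbers coincide. Otherwise make the unused tickets idle.

Each configuration is produced with probability $\prod_j(1-\rho_j)$ times its product of $\mu$-weights. So the output has law $\pi$. The total height has second moment at most $2n^2/(1-\rho)^2$, so an attempt is rejected with probability at most $1/2$.

The numbers $\rho_j$ are known from the LP solution. To draw a state at $j$, let $D=t|E|$ bound the route lengths. Choose $i$ uniformly, draw $R\sim p_i$, choose $s$ uniformly from $\{1,\dots,D\}$, and accept if $s\le|R|$ and $R(s)=j$. This takes at most $\lambda nD/\rho_j$ trials in expectation. The expected number of entries at $j$ is $\rho_j/(1-\rho_j)$, so the total expected time is polynomial.

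## B Hardness without Extra Time

We prove Theorem 3(1). For every constant $A$ there is a $d$ such that the following is NP-hard [1]: given a graph of maximum degree $d$ and a number $y$, distinguish independence number at least $y$ from independence number less than $y/A$.

Take such a graph, with $n$ vertices and independence number $I\ge n/(d+1)$. We build a market with $I\le\mathrm{OPT}_t\le2I$. For $A=4/c$, a policy earning $c\cdot\mathrm{OPT}_t$ then earns at least $cy$ in the first case and less than $cy/2$ in the second. Simulating it distinguishes the two.

**The market.** Properly color the edges with $d+1$ colors. For constants $b,r,b'$ chosen below, create $L=(d+1)r$ *stages*, with $r$ for each color, and set $t=L+1$.

Each vertex becomes a student, who has a *pool* of $b$ numbered mentors for every stage. Adjacent students share their pools in the $r$ stages of their edge's color. All other pools are disjoint. Each student also has $b'$ private *targets*, indexed by $\mathbb Z_{b'}$.

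A student's state consists of pointers $p_1,\dots,p_L\in\{1,\dots,b\}$ and shares $z_1,\dots,z_L\in\mathbb Z_{b'}$. They are independent and uniform, except that $p_1=1$. Meeting mentor $p_s$ of pool $s$ is a *hit*. It reveals $z_s$ and, if $s<L$, also $p_{s+1}$. Other pool meetings give a blank signal.

Pool edges have value $0$. Target $\sum_sz_s$ has value $1$, and the other targets have value $0$. Meeting a target reveals its value.

**Lower bound.** The students of an independent set can follow their pointers without conflict and then meet their correct targets. So $\mathrm{OPT}_t\ge I$.

**Upper bound.** Divide the students who earn a reward in round $t$ into three groups.

- *Those who have not hit every pool.* While a share is unseen and the correct target has not been met, that target is uniform among the untried ones. A student is in this group with probability at most $t/(b'-t)$.
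- *Those who hit every pool, but not in the order $1,\dots,L$.* Each of their first $L$ meetings must hit a new pool. At the first departure from the order, the pointer being tried is uniform. A student is in this group with probability at most $1/b$.
- *Those who hit pool $s$ in round $s$ for every $s$.* Two adjacent students can both do so only if their pointers differ in all $r$ shared stages. The expected size of this group is at most $I+nd(1-1/b)^r$.

Choose $b$, then $r$, then $b'$, so that
$$\frac1b+d\Big(1-\frac1b\Big)^r+\frac t{b'-t}\le\frac1{d+1}.$$
Then $\mathrm{OPT}_t\le I+n/(d+1)\le2I$. ∎

## C Hardness with Types on Both Sides

We prove Theorem 3(2). A Label Cover instance is a bipartite graph of variables, with a set of allowed label pairs on each edge. For every $s>0$ there is an alphabet $\Sigma$ for which it is NP-hard to distinguish satisfiable instances from those in which every labeling satisfies at most an $s$ fraction of the edges. This holds on simple biregular graphs of bounded degree [8, 20].

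Replacing the variables on each side by equally many copies, and joining all copies of adjacent variables, preserves the optimal fraction. To see this, label each variable as a random one of its copies. We may therefore assume that each side has $n$ variables and that the graph is $d$-regular, for a constant $d\ge\max(2C,|\Sigma|/s)$.

**The market.** For each variable $x$, create a *tester* and one agent $(x,a)$ for every label $a\in\Sigma$. Each label agent has an independent uniform type in $\{1,\dots,d\}$. She is adjacent to her tester by an edge of value $0$ that reveals her type.

Join $(x,a)$ to $(x',a')$ when $xx'$ is an edge that allows $(a,a')$. The value and the signal of this edge are $1$ if the two types agree and $0$ otherwise. The market is bipartite.

**Satisfiable instances.** In round 1, test the agents of a satisfying labeling. They span a $d$-regular bipartite graph with $nd$ edges. Each edge has value $1$, while all adjacent edges of this graph have value $0$, with probability $\frac1d(1-\frac1d)^{2d-2}\ge\frac1{e^2d}$. Such edges form a matching, so $\mathrm{OPT}_2\ge n/e^2$.

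**Instances of value at most $s$.** Consider any policy for $C$ rounds. Process the meetings of each round one at a time, and help the policy by revealing both types after every meeting of value $1$. Call a label agent *unknown* until her type is revealed.

Given the history and all other types, an unknown agent's type is uniform on at least $d-C\ge d/2$ values. Call a meeting *lucky* if it has value $1$ and involves an unknown agent. There are at most $Cn|\Sigma|$ meetings between label agents, so the expected number of lucky meetings is at most $2Cn|\Sigma|/d\le2Csn$. Edges of round $C$ that touch a participant in a lucky meeting therefore contribute at most $4Csn$ in expectation.

Every other edge of value $1$ in round $C$ joins two agents who were first revealed by their testers. Each variable has at most $C$ tested labels. Choosing one of them at random for each variable shows that the tested agents span at most $C^2snd$ edges. When a tester reveals an unknown agent, she agrees with each previously revealed neighbor with probability at most $2/d$. These edges therefore contribute at most $2C^2sn$ in expectation.

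Altogether $\mathrm{OPT}_C\le6C^2sn$. For $s=c/(12e^2C^2)$, this is half of $cn/e^2$. Simulating a policy with the claimed guarantee would thus distinguish the two cases. ∎
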